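# Critical discrete Hardy inequalities in $\ell^p$ from the inequalities of Young and Hölder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdan, Gupta, Kaleta and Szczukiewicz recently constructed critical Hardy weights for the Sobolev–Bregman forms of the Dirichlet Laplacian on $\mathbb N$ and the fractional Laplacian on $\mathbb Z$, for all $1<p<\infty$. We give a short proof of their theorems. On each edge of a graph, Young's inequality gives the Hardy inequality. We observe that Hölder's inequality reverses it, up to a factor $1+O(\varepsilon^2)$, for the power $h^{1+\varepsilon}$ of the ground state. Criticality in both models, endpoints included, then reduces to $\sum n^{-1-\varepsilon}=O(1/\varepsilon)$. The remainder in the ground-state representation is never estimated.

## 1. Introduction

### 1.1. The theorems

Fix $1<p<\infty$ and put
$$q=\frac p{p-1},\qquad a=\min\{p-1,\,q-1\}\in(0,1],\qquad t^{\langle r\rangle}=|t|^r\operatorname{sgn}t .$$
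Let $X$ be a countable set and $\Omega\subseteq X$. Let $k:X\times X\to[0,\infty)$ be symmetric, with $\sum_yk(x,y)<\infty$ for every $x$. Write $Lf(x)=\sum_y(f(x)-f(y))k(x,y)$ whenever the series converges absolutely.

Functions called $u$ are real and vanish outside $\Omega$. The *Sobolev–Bregman form* is
$$\mathcal E(u)=\frac12\sum_{x,y\in X}e_u(x,y)k(x,y),\qquad e_u(x,y)=\big(u(x)-u(y)\big)\big(u(x)^{\langle p-1\rangle}-u(y)^{\langle p-1\rangle}\big)\ge0 .$$
A function $w:\Omega\to[0,\infty)$ is a *Hardy weight* if
$$\mathcal E(u)\ge\sum_\Omega w|u|^p\tag{H}$$
for all finitely supported $u$. It is *critical* if the only Hardy weight $W\ge w$ is $w$ itself.

Call $h$ *admissible* if $h>0$ on $\Omega$, $h=0$ elsewhere, and $Lh$ and $L(h^{p-1})$ are defined and nonnegative on $\Omega$. For such $h$ put
$$\varphi(x,y)=\frac1q\Big(1-\frac{h(y)}{h(x)}\Big)+\frac1p\Big(1-\frac{h(y)^{p-1}}{h(x)^{p-1}}\Big)\qquad(x\in\Omega),$$
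and $\varphi(x,y)=0$ for $x\notin\Omega$. On $\Omega$ define
$$w_h=\sum_y\varphi(\cdot,y)k(\cdot,y)=\frac1q\frac{Lh}h+\frac1p\frac{L(h^{p-1})}{h^{p-1}},\qquad \mu_h=\sum_y|\varphi(\cdot,y)|\,k(\cdot,y).$$
The two brackets in $\varphi$ have the same sign, so $\mu_h$ is the reference weight of [1]. Finally, let $F_p(s,t)=|t|^p-|s|^p-ps^{\langle p-1\rangle}(t-s)$ and
$$R_u(x,y)=\frac1pF_p\Big(\frac{u(x)}{h(x)},\frac{u(y)}{h(y)}\Big)h(x)^{p-1}h(y)\qquad(x,y\in\Omega),$$
with $R_u=0$ outside $\Omega\times\Omega$.

The following three statements contain Theorems 2.4, 1.1 and 1.6 of [1], respectively.

**Theorem A (ground-state representation).** *If $h$ is admissible and $\sum_\Omega\mu_h|u|^p<\infty$, then*
$$\mathcal E(u)=\sum_\Omega w_h|u|^p+\sum_{x,y\in\Omega}R_u(x,y)k(x,y)\ \ge\ \sum_\Omega w_h|u|^p .$$
*In particular, $w_h$ is a Hardy weight.*

In the two models the weight is built from a single function $g$:
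$$w=\frac a{1+a}\,\frac{Lg}g+\frac1{1+a}\,\frac{L(g^a)}{g^a}.\tag{1}$$

**Theorem B (half-line).** *Let $X=\mathbb N_0$, $\Omega=\mathbb N$ and $k(x,y)=\mathbf 1_{\{|x-y|=1\}}$. Let $g(x)=x^\alpha$, where $0<\alpha\le1$ and $(p,\alpha)\ne(2,1)$. Then $w>0$, and* (H) *holds for every $u$ with $u(0)=0$. If $\alpha\le 1/(1+a)$, then $w$ is critical.*

For $0<|\beta|<1/2$ and $x\in\mathbb Z$ put
$$G_\beta(x)=\frac{\Gamma(|x|+\beta)}{\Gamma(|x|+1-\beta)},\qquad A_\beta=\frac{4^{-\beta}\,\Gamma(\frac12-\beta)}{\sqrt\pi\,|\Gamma(\beta)|},\qquad\langle x\rangle=1+|x| .$$
The fractional Laplacian $\Delta^\sigma$ on $\mathbb Z$ is the operator $L$ with $k(x,y)=k_\sigma(x-y)$. Here $k_\sigma(0)=0$ and $k_\sigma(z)=A_{-\sigma}G_{-\sigma}(z)$ for $z\neq0$.

**Theorem C (fractional Laplacian).** *Let $0<\sigma<\alpha<1/2$, $X=\Omega=\mathbb Z$, $L=\Delta^\sigma$ and $g=G_\alpha$. Then:*

1. *$w>0$, and* (H) *holds whenever $\sum\langle x\rangle^{-2\sigma}|u(x)|^p<\infty$.*
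2. *If $\alpha\le\dfrac{2\sigma+a}{2(1+a)}$, then $w$ is critical.*
3. *Define $\gamma\in[\alpha,1/2)$ by $1-2\gamma=a(1-2\alpha)$. As $|x|\to\infty$,*
$$w(x)=\Psi|x|^{-2\sigma}+O\big(|x|^{-2\sigma-2\gamma}\big),\qquad\Psi=\frac a{1+a}\frac{A_{\alpha-\sigma}}{A_\alpha}+\frac1{1+a}\frac{A_{\gamma-\sigma}}{A_\gamma}.$$

The function $k_{-\alpha}$ used in [1] is $A_\alpha G_\alpha$, which gives the same weight (1).

### 1.2. Earlier work

For $p=2$, criticality on the half-line is due to Keller, Pinchover and Pogorzelski [8] for $\alpha=1/2$, and to Krejčiřík, Laptev and Štampach [9] for $\alpha\le1/2$. The fractional weights for $p=2$ were found by Ciaurri and Roncal [4], and their criticality was settled by Keller and Nietschmann [7]. Hake, Keller and Pogorzelski treated $\mathbb Z^d$ [5] and general graphs [6], again for $p=2$. For Sobolev–Bregman forms in the continuum see [2, 3].

For general $p$, the only proofs of the discrete theorems that I know are those of [1]. They establish criticality by bounding the remainder $\sum R_uk$ by a quadratic form and constructing a null sequence for that form. The construction is different in the two models.

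### 1.3. What is new

The new ingredient is Lemma 2, a reverse Hardy inequality on a single edge. It holds on every graph and gives one criticality argument for both models. The other model-specific steps also become shorter.

| Step | In [1] | Here |
|---|---|---|
| Criticality on $\mathbb N$ | Quadratic comparison and a logarithmic cutoff | Lemma 2 and $\sum n^{-1-\varepsilon}=O(1/\varepsilon)$ |
| Criticality on $\mathbb Z$ | Quadratic comparison, a double sum over three regions, an auxiliary Hilbert space, weak compactness and Mazur's lemma (Lemmas 4.9–4.11) | The same argument as on $\mathbb N$ |
| Domain on $\mathbb N$ | An estimate of $\mu_h$ and a regularity lemma (Lemma 3.1) | One finite sum, (8) |
| Domain on $\mathbb Z$ | Lemmas 4.3–4.6 | A monotonicity bound, (12) |

The conclusions are slightly stronger than those of [1]. Theorem B drops the hypothesis $u\in\ell^p(\mathbb N,x^{-2})$. The error term in Theorem C improves the bound $O(|x|^{-2\sigma-\min\{2\alpha,\,1-2\sigma\}})$ given there. In Section 5 we also show that the second term of the expansion is negative for $p\ne2$, which answers the question in [1, Remarks 1.7(c)].

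Several ideas are borrowed.

- Lemma 1 is a symmetrized form of the algebraic identity of [1, 2], and the proof of Theorem A is a condensed version of the one in [1].
- For $p=2$, Lemma 2 is the classical Stroock–Varopoulos inequality (see [10, Lemma 2.1]).
- For $p=2$, the idea of playing $O(\varepsilon^2)$ against $O(1/\varepsilon)$ appears in [5]. There the test functions are neighbouring Riesz kernels, and the factor $\varepsilon^2$ comes from their asymptotic expansions.
- The linear truncation in Section 3 and the comparison of $g^a$ with $G_\gamma$ in Section 4 appear in [1].

No result of these papers is used in the proofs. Apart from textbook analysis, we quote only classical formulas for the gamma function. Implied constants depend only on $p$, $\alpha$ and $\sigma$, and in (9) on $\beta$.

## 2. Two inequalities on one edge

Let $h$ be admissible, and put
$$P_u(x,y)=|u(x)|^p\varphi(x,y)+|u(y)|^p\varphi(y,x).$$
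If $\sum_\Omega\mu_h|u|^p<\infty$, then absolute convergence and the symmetry of $k$ give
$$\frac12\sum_{x,y}P_u(x,y)k(x,y)=\sum_\Omega w_h|u|^p.\tag{2}$$
We compare $e_u$ with $P_u$ in both directions.

**Lemma 1.** *For every $u$ and all $x,y\in X$,*
$$e_u(x,y)-P_u(x,y)=R_u(x,y)+R_u(y,x)\ge0 .$$

*Proof.* If $y\notin\Omega$, then $e_u(x,y)=P_u(x,y)=|u(x)|^p$. The case $x\notin\Omega$ is symmetric. So let $x,y\in\Omega$. By Young's inequality,
$$\tfrac1pF_p(s,t)=\tfrac1q|s|^p+\tfrac1p|t|^p-s^{\langle p-1\rangle}t\ge0 .$$
Hence
$$R_u(x,y)=\frac{|u(x)|^p}q\,\frac{h(y)}{h(x)}+\frac{|u(y)|^p}p\,\frac{h(x)^{p-1}}{h(y)^{p-1}}-u(x)^{\langle p-1\rangle}u(y)\ge0 .$$
Adding $R_u(y,x)$ gives
$$|u(x)|^p\big(1-\varphi(x,y)\big)+|u(y)|^p\big(1-\varphi(y,x)\big)-u(x)^{\langle p-1\rangle}u(y)-u(y)^{\langle p-1\rangle}u(x),$$
which is $e_u(x,y)-P_u(x,y)$. ∎

*Proof of Theorem A.* Multiply the identity of Lemma 1 by $\frac12k(x,y)$, sum over $x$ and $y$, and use (2). Since $\mu_h$ is finite at every point, this applies to all finitely supported $u$. Admissibility gives $w_h\ge0$. ∎

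**Lemma 2 (reverse inequality).** *Let $u=h^{1+\varepsilon}$, where $\varepsilon>-\min\{1/p,1/q\}$. Then for all $x,y\in X$,*
$$e_u(x,y)\le K_\varepsilon P_u(x,y),\qquad K_\varepsilon=\frac{(1+\varepsilon)^2}{(1+p\varepsilon)^{1/p}(1+q\varepsilon)^{1/q}} .$$
*Moreover, $K_\varepsilon=1+O(\varepsilon^2)$ as $\varepsilon\to0$.*

*Proof.* Both sides are symmetric in $x,y$ and vanish if $h(x)=h(y)$, so assume $h(x)>h(y)$. Put $b=p-1$ and
$$D(r)=h(x)^r-h(y)^r=r\int_{h(y)}^{h(x)}t^{r-1}\,dt\qquad(r>0).$$
Since $bq=p$, the definitions of $e_u$ and $P_u$ read
$$e_u=D(1+\varepsilon)\,D\big(b(1+\varepsilon)\big),\qquad P_u=\frac1q\,D(1)\,D\big(b(1+q\varepsilon)\big)+\frac1p\,D(b)\,D(1+p\varepsilon).$$
These formulas also hold when $h(y)=0$.

By Hölder's inequality, $r\mapsto D(r)/r$ is log-convex. Since
$$1+\varepsilon=\tfrac1q+\tfrac1p(1+p\varepsilon)=\tfrac1p+\tfrac1q(1+q\varepsilon),$$
we obtain
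$$\frac{D(1+\varepsilon)}{1+\varepsilon}\le D(1)^{1/q}\Big(\frac{D(1+p\varepsilon)}{1+p\varepsilon}\Big)^{1/p},\qquad
\frac{D(b(1+\varepsilon))}{1+\varepsilon}\le D(b)^{1/p}\Big(\frac{D(b(1+q\varepsilon))}{1+q\varepsilon}\Big)^{1/q}.$$
Multiplying these and applying Young's inequality gives
$$e_u\le K_\varepsilon\big[D(1)D(b(1+q\varepsilon))\big]^{1/q}\big[D(b)D(1+p\varepsilon)\big]^{1/p}\le K_\varepsilon P_u .$$
Finally, each of the two factors in the denominator of $K_\varepsilon$ is $1+\varepsilon+O(\varepsilon^2)$. ∎

In particular $P_u\ge0$ for such $u$, so the left side of (2) is well defined.

**Lemma 3 (criticality).** *Suppose that, along some sequence of nonzero $\varepsilon\to0$, the functions $u=h^{1+\varepsilon}$ have the following properties:*

(a) *$\sum_\Omega w_hu^p=O(1/|\varepsilon|)$, and* (2) *holds;*

(b) *$u$ is a pointwise limit of finitely supported $u_n$ with $\liminf_n\mathcal E(u_n)\le\mathcal E(u)$.*

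*Then $w_h$ is critical.*

*Proof.* Let $W$ be a Hardy weight. Apply (b) with Fatou's lemma, and then Lemma 2 with (2):
$$\sum_\Omega Wu^p\le\mathcal E(u)\le K_\varepsilon\sum_\Omega w_hu^p.\tag{3}$$
If $W\ge w_h$, it follows that for each $x\in\Omega$,
$$0\le\big(W(x)-w_h(x)\big)h(x)^{p(1+\varepsilon)}\le(K_\varepsilon-1)\sum_\Omega w_hu^p=O(|\varepsilon|).$$
Letting $\varepsilon\to0$ gives $W(x)=w_h(x)$. ∎

**Passing from $g$ to $h$.** Suppose that $g>0$ and $Lg\ge0$ on $\Omega$, and that $g=0$ elsewhere. Write $\tau=g(y)/g(x)$ for $x\in\Omega$. By concavity, $\tau^a\le1+a(\tau-1)$. So $L(g^a)$ is defined on $\Omega$, and
$$\frac{L(g^a)}{g^a}\ge a\,\frac{Lg}g\ge0 .\tag{4}$$
Define $h$ by
$$h^p=g^{1+a}.\tag{5}$$
The pair $(h,h^{p-1})$ equals $(g,g^a)$ if $p\le2$, and $(g^a,g)$ if $p\ge2$. In both cases $h$ is admissible, $w_h$ is the weight $w$ in (1), and
$$\varphi(x,y)=\frac a{1+a}(1-\tau)+\frac1{1+a}(1-\tau^a)\le(1-\tau)_+ .\tag{6}$$
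The last inequality holds because $\tau^a\ge\min\{\tau,1\}$. We use this $h$ in both models.

## 3. The half-line: proof of Theorem B

**The weight.** For $0<r\le1$ and $x\ge1$, the binomial series gives
$$\frac{L(x^r)}{x^r}=2-\Big(1-\frac1x\Big)^r-\Big(1+\frac1x\Big)^r=2\sum_{j\ge1}\Big|\binom r{2j}\Big|\,x^{-2j}.$$
Taking $r=\alpha$ and $r=a\alpha$, we find that $Lg\ge0$ and
$$0\le w(x)-c\,x^{-2}=O(x^{-4}),\qquad c=\frac{a\alpha}{1+a}\big(2-\alpha(1+a)\big).\tag{7}$$
Here $c>0$ unless $a=\alpha=1$, which is the excluded case. Thus $w>0$.

**The inequality.** For any $u$ with $u(0)=0$, regrouping a finite sum gives
$$\sum_{x=1}^NP_u(x-1,x)=\sum_{x=1}^{N-1}w(x)|u(x)|^p+\varphi(N,N-1)|u(N)|^p.\tag{8}$$
By (6),
$$0\le\varphi(N,N-1)\le1-(1-1/N)^\alpha\le1/N .$$
By Lemma 1, the left side of (8) is at most $\mathcal E(u)$. Dropping the last term and letting $N\to\infty$ proves (H).

**Criticality.** Assume $\alpha(1+a)\le1$, and let $u=h^{1+\varepsilon}$ with small $\varepsilon<0$. By (5), $u(x)^p\le x^{1-|\varepsilon|}$. Hence
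$$\sum_{\mathbb N}wu^p\lesssim\sum_{x\ge1}x^{-1-|\varepsilon|}\lesssim\frac1{|\varepsilon|}.$$
Also $u(N)^p/N\to0$, so (8) yields (2). This is condition (a) of Lemma 3.

For (b), let $u_N=u$ on $[0,N]$ and $u_N(x)=u(N)(2-x/N)_+$ for $x\ge N$. On $[N,2N]$ the function $u_N$ drops by $u(N)/N$ at each step, and the drops of $u_N^{p-1}$ add up to $u(N)^{p-1}$. Therefore
$$\mathcal E(u_N)\le\mathcal E(u)+u(N)^p/N .$$
This gives (b), so $w$ is critical. ∎

## 4. The fractional Laplacian: proof of Theorem C

We use two classical formulas. The first is the expansion [12]
$$\frac{\Gamma(n+s)}{\Gamma(n+t)}=n^{s-t}\Big(1+\frac{(s-t)(s+t-1)}{2n}+O(n^{-2})\Big),\qquad n\to\infty .$$
For $G_\beta$ we have $s+t=1$, so the term of order $1/n$ vanishes:
$$G_\beta(x)=|x|^{2\beta-1}\big(1+O(x^{-2})\big).\tag{9}$$
The second is Cauchy's beta integral [11, (5.12.6)]. For $x\in\mathbb Z$ and $0<|\beta|<1/2$ it reads
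$$\frac1\pi\int_0^\pi(2\sin t)^{-2\beta}e^{2ixt}\,dt=\frac{(-1)^x\,\Gamma(1-2\beta)}{\Gamma(1-\beta+x)\Gamma(1-\beta-x)}=\operatorname{sgn}(\beta)\,A_\beta G_\beta(x).\tag{10}$$
The last equality follows from the reflection and duplication formulas.

**Positivity.** Take $\beta=-\sigma$ in (9) and (10). Then $|2\sin t|^{2\sigma}$ has an absolutely convergent Fourier series, with coefficients $-k_\sigma(z)$ for $z\ne0$. Subtracting the value at $t=0$ gives
$$|2\sin t|^{2\sigma}=\sum_zk_\sigma(z)\big(1-e^{2izt}\big).$$
Thus $L$ multiplies the function $x\mapsto e^{2ixt}$ by $|2\sin t|^{2\sigma}$. By Fubini's theorem we may apply $L$ under the integral in (10). This recovers the identity of [4]:
$$LG_\beta=\frac{A_{\beta-\sigma}}{A_\beta}\,G_{\beta-\sigma}>0\qquad(\sigma<\beta<1/2).\tag{11}$$
In particular $Lg>0$, and so $w>0$ by (4).

**The inequality.** For $n\ge0$ we have $g(n+1)/g(n)=(n+\alpha)/(n+1-\alpha)$. Hence $g(n)$ decreases, while $(n+\alpha)g(n)$ increases. Fix $x\in\mathbb Z$ and put $m=|x|+\alpha$. For every $z\in\mathbb Z$,
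$$g(x+z)\ge g(|x|+|z|)\ge\frac m{m+|z|}\,g(x).$$
By (6), it follows that $\varphi(x,x+z)\le\min\{1,|z|/m\}$. Since $|\varphi|=2\varphi_+-\varphi$ and $w\ge0$,
$$w(x)\le\mu_h(x)\le2\sum_z\min\Big\{1,\frac{|z|}m\Big\}k_\sigma(z)\lesssim\frac1m\sum_{1\le z\le m}z^{-2\sigma}+\sum_{z>m}z^{-1-2\sigma}\lesssim\langle x\rangle^{-2\sigma}.\tag{12}$$
Part 1 now follows from Theorem A.

**Criticality.** By (5) and (9), $h^p\lesssim\langle x\rangle^{-s}$ with $s=(1+a)(1-2\alpha)>0$. The hypothesis on $\alpha$ says exactly that $s+2\sigma\ge1$. Let $u=h^{1+\varepsilon}$ with $0<\varepsilon\le1$. By (12),
$$\sum_{\mathbb Z}wu^p\le\sum_{\mathbb Z}\mu_hu^p\lesssim\sum_{x\in\mathbb Z}\langle x\rangle^{-1-s\varepsilon}\lesssim\frac1\varepsilon .$$
In particular (2) holds, and we have condition (a) of Lemma 3.

For (b), put $u_n=(u^a-1/n)_+^{1/a}$. These functions tend to $u$ pointwise, and they are finitely supported because $u$ vanishes at infinity. For $\rho\ge1$, comparing derivatives shows that the nondecreasing function $t\mapsto(t-1/n)_+^\rho$ on $[0,\infty)$ has increments no larger than those of $t\mapsto t^\rho$. Apply this to the values of $u^a$, with $\rho=1/a$ and with $\rho=(p-1)/a$. We get $e_{u_n}\le e_u$, and hence $\mathcal E(u_n)\le\mathcal E(u)$. Lemma 3 now gives part 2.

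**Asymptotics.** Let $f=g^a-G_\gamma$. By (9), both $g^a$ and $G_\gamma$ equal $|x|^{2\gamma-1}(1+O(x^{-2}))$, so $|f(x)|\lesssim\langle x\rangle^{-2}$. Since $f$ and $k_\sigma$ are summable,
$$Lf(x)=O(x^{-2})-\sum_{|y|\le|x|/2}f(y)\,k_\sigma(x-y)=O\big(|x|^{-1-2\sigma}\big).\tag{13}$$
By (9) and (11),
$$\frac{Lg}g=\frac{A_{\alpha-\sigma}}{A_\alpha}|x|^{-2\sigma}\big(1+O(x^{-2})\big),\qquad\frac{LG_\gamma}{g^a}=\frac{A_{\gamma-\sigma}}{A_\gamma}|x|^{-2\sigma}\big(1+O(x^{-2})\big).$$
Substituting these and $L(g^a)=LG_\gamma+Lf$ into (1) gives
$$w(x)=\Psi|x|^{-2\sigma}+\frac1{1+a}\,\frac{Lf(x)}{g(x)^a}+O\big(|x|^{-2\sigma-2}\big).\tag{14}$$
By (13), the middle term is $O(|x|^{-2\sigma-2\gamma})$. This proves part 3. ∎

## 5. Two by-products

The proofs of Theorems A–C are complete. The same formulas give two further results. The first is Theorem 1.4 of [1].

**Corollary 4.** *On the half-line, $\mathcal E(u)\ge\frac{p-1}{p^2}\sum_{x\ge1}x^{-2}|u(x)|^p$ whenever $u(0)=0$. The constant is sharp, even for finitely supported $u$.*

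*Proof.* Take $\alpha=1/(1+a)$. Then $c=a/(1+a)^2=(p-1)/p^2$ in (7), so the inequality follows from Theorem B.

Suppose that $Cx^{-2}$ is a Hardy weight. For small $\varepsilon<0$, apply (3) with $u^p=x^{1+\varepsilon}$ and use (7):
$$C\sum_{x\ge1}x^{\varepsilon-1}\le K_\varepsilon\Big(c\sum_{x\ge1}x^{\varepsilon-1}+O(1)\Big).$$
As $\varepsilon\uparrow0$, the sum tends to infinity and $K_\varepsilon\to1$. Hence $C\le c$. ∎

**Corollary 5.** *If $p\ne2$ in Theorem C, then as $|x|\to\infty$,*
$$w(x)=\Psi|x|^{-2\sigma}-\big(B+o(1)\big)|x|^{-2\sigma-2\gamma},\qquad B=\frac{A_{-\sigma}}{1+a}\sum_{y\in\mathbb Z}\big(G_\alpha(y)^a-G_\gamma(y)\big)>0 .$$
*So the error exponent in Theorem C is exact, and $w(x)<\Psi|x|^{-2\sigma}$ for all large $|x|$.*

*Proof.* The quantity $|x|^{1+2\sigma}k_\sigma(x-y)$ is uniformly bounded for $|y|\le|x|/2$, and it tends to $A_{-\sigma}$ for each fixed $y$. Since $1+2\sigma<2$, dominated convergence in (13) gives
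$$|x|^{1+2\sigma}Lf(x)\to-A_{-\sigma}\sum_yf(y).$$
The expansion now follows from (14).

To see that $B>0$, fix $y$ and put $z=|y|+\frac12$. For $0\le t<\frac12$ let $\Phi(t)=\log\Gamma(z-t)-\log\Gamma(z+t)$. Then $\Phi(0)=0$, and for $t>0$,
$$\Phi''(t)=\sum_{n\ge0}\big[(n+z-t)^{-2}-(n+z+t)^{-2}\big]>0 .$$
Since $a<1$, strict convexity gives $\Phi(at)<a\Phi(t)$ for $t>0$. At $t=\frac12-\alpha$ this says that $G_\gamma(y)<G_\alpha(y)^a$. ∎
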